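\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cnj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\sd}{sd}

\title{A Roberts-type theorem for nerves of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simplicial complex on $n$ vertices without missing faces
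of dimension larger than $d$ is the nerve of a family of convex sets in
dimension at most $(1-c_d)n$, where $c_d>0$ depends only on $d$. This
extends Roberts' bound for clique complexes to every $d$ and establishes
the qualitative form of a conjecture of Lew. The main ingredient is the
fact that a random set of vertices is exponentially unlikely to lie in a
facet that omits a fixed proportion of the vertices. We also show that
the conjectured value $c_d=1/(d+1)$ is wrong by an unbounded factor:
there are complexes whose missing faces have $O(n/\log n)$ vertices and
which require dimension $n-2$, the largest value allowed by Wegner's
theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how far the following classical bound of Wegner
\cite{Weg67} can be improved for complexes with small missing faces; see
\cite[Theorem~12]{Lew22} for a proof of the bound. The \emph{nerve} of a
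finite family of non-empty sets $(C_v)_{v\in V}$ is the simplicial
complex of all $\sigma\subset V$ with
$\bigcap_{v\in\sigma}C_v\ne\emptyset$. For a simplicial complex $X$, let
$\rep(X)$ be the least $k$ such that $X$ is the nerve of a family of
convex sets in $\R^k$.

\begin{prp}[Wegner's theorem]\label{prp:wegner}
Let $X$ be a simplicial complex on $n\ge2$ vertices. Then
$\rep(X)\le n-1$. If $X$ is not the boundary of a simplex, then
$\rep(X)\le n-2$.
\end{prp}

A \emph{facet} of $X$ is an inclusion-maximal face, and a \emph{missing
face} is an inclusion-minimal non-face. We write $h(X)\le d$ if every
missing face has at most $d+1$ vertices. For the nerve of an arbitrary
set system, this says that the Helly number is at most $d+1$.

The complexes with $h(X)\le1$ are the clique complexes of graphs. For
them, Roberts' theorem on boxicity \cite{Rob69} saves half of the
dimensions.

\begin{prp}[Roberts' theorem]\label{prp:roberts}
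If $X$ has $n$ vertices and $h(X)\le1$, then
$\rep(X)\le\lfloor n/2\rfloor$.
\end{prp}

Lew \cite[Conjecture~17]{Lew22} proposed the following extension.

\begin{cnj}\label{cnj:lew}
If $X$ has $n$ vertices and $h(X)\le d$, then
\[
 \rep(X)\le\Bigl(1-\frac1{d+1}\Bigr)n .
\]
\end{cnj}

Equality holds when the missing faces partition the vertices into sets
of size $d+1$. The inequality is known with $\rep(X)$ replaced by either
of two smaller parameters, the Leray number \cite{Ada14} and the
collapsibility number \cite{KL22}. For $\rep(X)$ itself, Lew's estimates
\cite[Theorems~4 and~11]{Lew22} require a suitable covering of the
missing faces. To our knowledge, no general bound of the form $(1-c)n$
was available for any $d\ge2$. Our first main result provides one for
every $d$.

\begin{thm}[Roberts-type theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. If
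$d\ge1$ and $X$ is a simplicial complex on $n$ vertices with
$h(X)\le d$, then
\[
 \rep(X)\le\bigl(1-(2d)^{-Cd}\bigr)\,n .
\]
\end{thm}

The proof starts from an explicit representation by cones in $\R^n$ and
intersects it with a random subspace. Facets that contain almost all
vertices survive this operation for a geometric reason. The other facets
are controlled by the next statement, which involves no geometry.

\begin{thm}[Small facets]\label{thm:facets}
Let $r\ge2$ be an integer, let $0<\delta<1$, and put
$B:=(24r^3/\delta)^2$. Let $X$ be a simplicial complex on an $n$-element
set $V$ whose missing faces have at most $r$ vertices. Then a uniformly
random subset of $V$ is contained in some facet of $X$ with fewer than
$(1-\delta)n$ vertices with probability at most
\[
 r\exp\bigl(-n/B^{r}\bigr).
\]
\end{thm}

In view of Theorem~\ref{thm:main}, one might expect
Conjecture~\ref{cnj:lew} to hold at least with $1/(d+1)$ replaced by
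$c/d$ for some absolute $c>0$. Our second main result shows that it does
not. The assumption $h(X)=o(n)$ gives no improvement at all on Wegner's
bound $n-2$. We write $X^{*t}$ for the join of $t$ disjoint copies of
$X$.

\begin{thm}[Extremal complexes with small missing faces]\label{thm:lower}
There is an absolute constant $C$ such that, for every sufficiently
large $n$, some simplicial complex $X$ on $n$ vertices satisfies
\[
 h(X)\le\frac{Cn}{\ln n}
 \qquad\text{and}\qquad
 \rep(X)=n-2 .
\]
Moreover, $\rep(X^{*t})\ge t(n-2)$ for every $t\ge1$.
\end{thm}

Let $c_d$ be the largest number such that $\rep(X)\le(1-c_d)n$ for all
$n$ and all complexes $X$ on $n$ vertices with $h(X)\le d$. Taking $n$
to be a small constant multiple of $d\ln d$ in Theorem~\ref{thm:lower},
we obtain the following.

\begin{cor}\label{cor:cd}
There is an absolute constant $C$ such that, for every $d\ge2$,
\[
 (2d)^{-Cd}\le c_d\le\frac{C}{d\ln d}.
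\]
\end{cor}

The missing faces of a join are those of its factors. Hence, for each
fixed large $d$, the upper bound is witnessed by complexes with
arbitrarily many vertices. Thus Conjecture~\ref{cnj:lew} is right in
predicting a saving linear in $n$, but the rate it predicts fails even
up to a constant factor. We do not determine the order of $c_d$.

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:facets}, which is proved in Section~\ref{sec:facets}.
Theorem~\ref{thm:lower} occupies
Sections~\ref{sec:idea}--\ref{sec:lower}, and these can be read
separately.

\section{From small facets to a representation}\label{sec:reduction}

Fix a complex $X$ on an $n$-element set $V$ with $h(X)\le d$, and put
$r:=d+1$. Let $(e_v)_{v\in V}$ be the standard basis of $\R^V$. For a
missing face $\tau$ and a vertex $u\in\tau$, put
\[
 a_{u,\tau}:=e_u-\frac1{|\tau|}\sum_{v\in\tau}e_v ,
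\]
and define the convex cones
\[
 C_u:=\bigl\{x\in\R^V:\ \iprod{a_{u,\tau}}{x}>0
 \text{ for every missing face }\tau\ni u\bigr\},
 \qquad u\in V .
\]
Since $\sum_{u\in\tau}a_{u,\tau}=0$, we have
\begin{equation}\label{eq:missing}
 \bigcap_{u\in\tau}C_u=\emptyset
 \qquad\text{for every missing face }\tau .
\end{equation}
It therefore suffices to find a linear subspace of small dimension that
meets $\bigcap_{u\in\sigma}C_u$ for every facet $\sigma$. The first
lemma describes what can go wrong. For $z\in\R^V$, write
$P(z):=\{v\in V:z_v>0\}$.

\begin{lem}\label{lem:dual}
Let $Z\subset\R^V$ be a linear subspace, and let $\sigma$ be a facet of
$X$. If $Z^\perp$ does not meet $\bigcap_{u\in\sigma}C_u$, then there is
a non-zero $z\in Z$ such that
\[
 P(z)\subset\sigma
 \qquad\text{and}\qquad
 \sum_{v\notin\sigma}|z_v|\ge\frac{\|z\|_1}{2r}.
\]
\end{lem}

\begin{proof}
Let $(u,\tau)$ range over the pairs in which $\tau$ is a missing face
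and $u\in\sigma\cap\tau$. The system $\iprod{a_{u,\tau}}{x}>0$ has no
solution in $Z^\perp$. By the separation theorem, the convex hull of the
orthogonal projections of these vectors to $Z^\perp$ contains the
origin. In other words, some convex combination
\[
 z=\sum\lambda_{u,\tau}\,a_{u,\tau}
\]
belongs to $Z$. Each $a_{u,\tau}$ has $\ell_1$-norm at most $2$, so
$\|z\|_1\le2$. The coordinates of $a_{u,\tau}$ outside $\sigma$ are
non-positive, so $P(z)\subset\sigma$. The sum of these coordinates is
$-|\tau\setminus\sigma|/|\tau|\le-1/r$, because
$\tau\not\subset\sigma$. Hence $\sum_{v\notin\sigma}|z_v|\ge1/r$, and in
particular $z\ne0$.
\end{proof}

To exclude such vectors for large facets, we use Kashin's theorem
\cite{Kas77}. It plays the same role in the construction of neighborly
polytopes \cite{LN06} and in compressed sensing \cite{KT07}.

\begin{prp}[Kashin's theorem]\label{prp:kashin}
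There is an absolute constant $\kappa\ge1$ such that, whenever
$1\le s\le n/2$, some $s$-dimensional subspace of $\R^n$ consists of
vectors $z$ with $\|z\|_2\le\kappa\|z\|_1/\sqrt n$.
\end{prp}

We shall also use the standard estimate
\begin{equation}\label{eq:binom}
 \sum_{0\le i\le x}\binom ni\le\Bigl(\frac{en}{x}\Bigr)^{x}
 \qquad\text{for real }0<x\le n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge2$. Put
\[
 \delta:=(8\kappa r)^{-2},\qquad
 B:=(24r^3/\delta)^2,\qquad
 \gamma:=B^{-r},\qquad
 s:=\lfloor\gamma^2n\rfloor .
\]
We show that $\rep(X)\le(1-\gamma^2/2)n$. This is enough, since
$\gamma^2/2\ge(2d)^{-Cd}$ for an absolute constant $C$. If $s=0$, the
claim follows from Proposition~\ref{prp:wegner}. Assume that $s\ge1$.
Then $s\ge\gamma^2n/2$, so it suffices to prove $\rep(X)\le n-s$.

Take an $s$-dimensional subspace as in Proposition~\ref{prp:kashin}, and
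perturb a basis of it slightly so that all $s\times s$ minors become
non-zero. We obtain a subspace $Z_0\subset\R^V$ in which every non-zero
vector $z$ has fewer than $s$ zero coordinates and satisfies
$\|z\|_2\le2\kappa\|z\|_1/\sqrt n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:spread}
 \sum_{v\in T}|z_v|\le2\kappa\sqrt\delta\,\|z\|_1=\frac{\|z\|_1}{4r}
 \qquad\text{whenever }|T|\le\delta n .
\end{equation}
Let $Z$ be obtained from $Z_0$ by multiplying the coordinates by
independent uniformly random signs $\varepsilon_v$. Then
\eqref{eq:spread} holds on $Z$ as well.

Let $\mathcal B$ be the family of subsets of $V$ that lie in a facet
with fewer than $(1-\delta)n$ vertices. We claim that, with positive
probability,
\begin{equation}\label{eq:avoid}
 P(z)\notin\mathcal B\qquad\text{for every non-zero }z\in Z .
\end{equation}
First we count the sign vectors $\omega\in\{-1,0,1\}^V$ of non-zero
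vectors of $Z_0$. By \eqref{eq:binom}, there are at most $(en/s)^s$
choices for the zero set $Q$ of $\omega$. Given $Q$, the sign vector is
determined by a region of an arrangement of at most $n$ hyperplanes in a
space of dimension at most $s$. There are at most
$\sum_{i\le s}\binom ni\le(en/s)^s$ such regions. Thus there are at most
$(en/s)^{2s}$ sign vectors.

For a fixed $\omega$, the set $\{v:\varepsilon_v\omega_v>0\}$ is a
uniformly random subset of $V\setminus Q$. By Theorem~\ref{thm:facets},
it belongs to $\mathcal B$ with probability at most
\[
 2^{|Q|-n}\,|\mathcal B|\le2^{s}\,r\,e^{-\gamma n}.
\]
Hence \eqref{eq:avoid} fails with probability at most
$r(2en/s)^{2s}e^{-\gamma n}$. We have $1\le s\le\gamma^2n$ and
$r\le1/\gamma$, and the function $x\ln(2en/x)$ increases on $(0,n]$.
Therefore the logarithm of this bound is at most
\[
 \gamma^2n\Bigl(\ln\frac1\gamma+2\ln\frac{2e}{\gamma^2}\Bigr)-\gamma n ,
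\]
which is negative because $\gamma<1/100$. The claim follows.

Fix $Z$ satisfying \eqref{eq:avoid}. Suppose that $Z^\perp$ does not
meet $\bigcap_{u\in\sigma}C_u$ for some facet $\sigma$, and take $z$
from Lemma~\ref{lem:dual}. If $|\sigma|<(1-\delta)n$, then
$P(z)\in\mathcal B$, contrary to \eqref{eq:avoid}. Otherwise $z$
violates \eqref{eq:spread} with $T=V\setminus\sigma$. So $Z^\perp$ meets
all these intersections. Together with \eqref{eq:missing}, this shows
that $X$ is the nerve of the convex sets $C_u\cap Z^\perp$, $u\in V$,
and $\dim Z^\perp=n-s$.
\end{proof}

\section{Proof of the theorem on small facets}\label{sec:facets}

A union bound over the facets is too weak. For instance, if the missing
faces partition $V$ into $r$-sets, then there are $r^{n/r}$ facets, and
each contains a random set with probability $2^{-n/r}$. Instead, we find
inside every small facet a set $K$ such that a random set is very
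unlikely to form a face together with $K$. The set $K$ will be small
enough for a union bound. The probability is estimated by Janson's
inequality, in the following form; see \cite[Theorem~2.14]{JLR00}.

\begin{prp}[Janson's inequality]\label{prp:janson}
Let $\mathcal A$ be a non-empty family of non-empty subsets of $V$, and
let $P\subset V$ be uniformly random. Put
\[
 \mu:=\sum_{A\in\mathcal A}2^{-|A|},
 \qquad
 \Delta:=\sum_{\substack{(A,A')\in\mathcal A^2\\ A\cap A'\ne\emptyset}}
 2^{-|A\cup A'|},
\]
where the second sum includes the pairs with $A=A'$. Then $P$ contains
no member of $\mathcal A$ with probability at most
$\exp\bigl(-\mu^2/(2\Delta)\bigr)$.
\end{prp}

For the rest of the section, $X$, $r$, $\delta$, and $B$ are as in
Theorem~\ref{thm:facets}.

\begin{dfn}\label{dfn:core}
Let $1\le j\le r$. A set $K\subset V$ is a \emph{$j$-core} if
$|K|\le rn/B^j$ and there is a family $\mathcal A$ of at least
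$\delta n/r$ subsets of $V$, each of size $j$, such that every
$A\in\mathcal A$ satisfies
\begin{enumerate}[(i)]
\item $A\cup K\notin X$;
\item $\displaystyle
 \sum_{A'\in\mathcal A,\ A'\cap A\ne\emptyset}2^{|A\cap A'|}\le4B^{j-1}$.
\end{enumerate}
\end{dfn}

\begin{lem}[Core lemma]\label{lem:core}
Every facet $\sigma$ with $|\sigma|<(1-\delta)n$ contains a $j$-core for
some $1\le j\le r$.
\end{lem}

\begin{proof}
Put $T:=V\setminus\sigma$, so that $|T|>\delta n$. Since $\sigma$ is a
facet, for every $v\in T$ we can choose a missing face $\tau_v$ with
$v\in\tau_v\subset\sigma\cup\{v\}$. For $u\in V$, let
\[
 \deg u:=|\{v\in T:u\in\tau_v\}| .
\]
The vertices of $T$ have degree $1$, and the sum of all degrees is at
most $rn$.

Given $v\in T$, list the vertices of $\tau_v$ as $u_1,u_2,\dots$ in
order of non-decreasing degree. Let $j(v)$ be the least $j\ge1$ such
that either $j=|\tau_v|$ or $\deg u_{j+1}>B^j$. Since $\deg u_1=1$, the
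minimality of $j(v)$ gives
\begin{equation}\label{eq:degrees}
 \deg u_i\le B^{i-1}\qquad\text{for }1\le i\le j(v).
\end{equation}
Choose $j$ such that the set $T':=\{v\in T:j(v)=j\}$ has at least
$\delta n/r$ elements. Put
\[
 K:=\{u\in V:\deg u>B^j\},\qquad
 A_v:=\tau_v\setminus K,\qquad
 \mathcal A:=\{A_v:v\in T'\}.
\]
Then $K\subset\sigma$ and $|K|\le rn/B^j$. For $v\in T'$, the set $A_v$
consists of exactly the first $j$ vertices $u_1,\dots,u_j$ of $\tau_v$.
These sets are distinct, as $A_v\cap T=\{v\}$. Condition (i) holds
because $A_v\cup K\supset\tau_v$.

To check (ii), fix $v\in T'$, and group the sets $A_w$ that meet $A_v$
according to the least $i$ with $u_i\in A_w$. By \eqref{eq:degrees}, the
$i$th group has at most $B^{i-1}$ members. Each of them shares at most
$j-i+1$ vertices with $A_v$. Since $B\ge4$, the sum in (ii) is at most
\[
 \sum_{i=1}^jB^{i-1}2^{j-i+1}
 =2B^{j-1}\sum_{i=1}^j\Bigl(\frac2B\Bigr)^{j-i}\le4B^{j-1}. \qedhere
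\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
Let $P\subset V$ be uniformly random. If $P$ lies in a facet with fewer
than $(1-\delta)n$ vertices, then, by Lemma~\ref{lem:core}, there are
$j$ and a $j$-core $K$ with $P\cup K\in X$.

Fix a $j$-core $K$ and a family $\mathcal A$ as in
Definition~\ref{dfn:core}. If $P\cup K\in X$, then $P$ contains no
member of $\mathcal A$, by (i). In the notation of
Proposition~\ref{prp:janson}, we have $\mu=2^{-j}|\mathcal A|$, while
(ii) gives $\Delta\le2^{-2j}\cdot4B^{j-1}|\mathcal A|$. Since
$\delta B=24r^3\sqrt B\ge24r^3\ln B$, we get
\[
 \Pr(P\cup K\in X)
 \le\exp\Bigl(-\frac{\delta n}{8rB^{j-1}}\Bigr)
 \le\exp\Bigl(-\frac{3r^2n\ln B}{B^j}\Bigr).
\]
On the other hand, \eqref{eq:binom} with $x=rn/B^j$ bounds the number of
$j$-cores by
\[
 \exp\Bigl(\frac{rn}{B^j}\,(1+j\ln B)\Bigr)
 \le\exp\Bigl(\frac{2r^2n\ln B}{B^j}\Bigr).
\]
The product of the two bounds is at most $\exp(-n/B^r)$. It remains to
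sum over $1\le j\le r$.
\end{proof}

\section{Idea of the construction of extremal complexes}\label{sec:idea}

Let $(\tau_e)_{e\in E}$ be a non-empty finite family of proper subsets
of $V$, each with at least two elements. It defines two complexes,
\begin{equation}\label{eq:pair}
 X:=\{\sigma\subset V:\ \tau_e\not\subset\sigma\text{ for all }e\in E\},
 \qquad
 \Gamma:=\Bigl\{I\subset E:\ \bigcup_{e\in I}\tau_e\ne V\Bigr\}.
\end{equation}
Every missing face of $X$ is one of the sets $\tau_e$. The homology of
$\Gamma$ is Alexander dual to that of $X$, as observed by Bj\"orner,
Butler, and Matveev \cite{BBM97} and used in \cite{Lew22}.

Homology groups alone cannot give Theorem~\ref{thm:lower}, since
Conjecture~\ref{cnj:lew} is true for Leray numbers. Lower bounds on
$\rep(X)$ beyond the Leray number were obtained in \cite{MT09,Tan11}
from the van Kampen--Flores theorem. We use Thom's obstruction to
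embeddings \cite{Tho52}, which combines duality with Steenrod squares.
In our setting it says that a single non-zero cup square in the mod $2$
cohomology of $\Gamma$, in any positive degree, forces
$\rep(X)\ge|V|-2$.

We therefore need a non-zero square in $\Gamma$ together with small sets
$\tau_e$. Take $m+1$ large blocks of vertices, and let each $\tau_e$
contain at most two blocks and be disjoint from the others. If the
blocks are regarded as vertices of a simplicial sphere $S^m$, then an
unordered pair of blocks is a point of the symmetric square of $S^m$.
This space has a non-zero square in degree $m$. We transfer it to
$\Gamma$ by adding auxiliary vertices that record a triangulation of the
symmetric square. Each $\tau_e$ contains most of the auxiliary vertices,
but there are only $2^{O(m)}$ of them. So $m$ can be of order $\log n$.

\section{Topological preliminaries}\label{sec:topology}

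Cohomology has coefficients in $\F_2$ unless stated otherwise. We use
the nerve theorem in the following form \cite[Theorem~10.6]{Bjo95}: if a
compact polyhedron is covered by finitely many subpolyhedra whose
non-empty intersections are all contractible, then it is homotopy
equivalent to the nerve of the cover.

The Steenrod squares $\mathrm{Sq}^a$ are natural, commute with the
suspension $\Sigma$, and satisfy the Cartan formula. For a class $y$ of
degree $q$ in the cohomology of a space,
\begin{equation}\label{eq:unstable}
 \mathrm{Sq}^qy=y^2
 \qquad\text{and}\qquad
 \mathrm{Sq}^ay=0\quad\text{for }a>q;
\end{equation}
see \cite[Section~4.L]{Hat02}. We write $\simeq_s$ for stable homotopy
equivalence, that is, homotopy equivalence after sufficiently many
suspensions. Negative powers of $\Sigma$ are understood in this sense.
The next statement is from \cite{SW55}; see also
\cite[Part~III, \S5]{Ada74}.

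\begin{prp}[Spanier--Whitehead duality]\label{prp:sw}
Every pointed finite complex $Y$ has a stable dual $DY$, which depends
only on the stable homotopy type of $Y$. It satisfies
\[
 D(\Sigma Y)\simeq_s\Sigma^{-1}DY
 \qquad\text{and}\qquad
 D(Y\wedge Y')\simeq_sDY\wedge DY' .
\]
If $Y$ is a non-empty proper subpolyhedron of $S^k$, then
$DY\simeq_s\Sigma^{1-k}(S^k\setminus Y)$.
\end{prp}

\begin{lem}[Square obstruction]\label{lem:obstruction}
Let $X$ and $\Gamma$ be as in \eqref{eq:pair}, and let $n=|V|$. Suppose
that $y\in H^m(\Gamma)$, $m\ge1$, and $y^2\ne0$. Then
$\rep(X^{*t})\ge t(n-2)$ for every $t\ge1$.
\end{lem}

\begin{proof}
The complex $X$ is a proper subcomplex of the boundary $S^{n-2}$ of the
simplex on $V$. Its complement deformation retracts onto the subcomplex
of the barycentric subdivision spanned by the proper subsets of $V$ that
are not in $X$. Taking complements of sets identifies this subcomplex
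with the barycentric subdivision of the union of the simplices
$V\setminus\tau_e$, $e\in E$. The nerve of these simplices is $\Gamma$.
Hence $DX\simeq_s\Sigma^{3-n}\Gamma$. Since
$X^{*t}\simeq\Sigma^{t-1}X^{\wedge t}$, we obtain
\[
 D(X^{*t})\simeq_s\Sigma^{1-t(n-2)}\,\Gamma^{\wedge t}.
\]

Let $X^{*t}$ be the nerve of a family of convex sets in $\R^k$. Choose a
point in each non-empty intersection, and replace every set by the
convex hull of the chosen points it contains. This does not change the
nerve. The union $U$ of the resulting polytopes is a proper
subpolyhedron of $S^k$, and it is homotopy equivalent to $X^{*t}$.
Proposition~\ref{prp:sw} gives
\[
 S^k\setminus U\simeq_s\Sigma^{k-t(n-2)}\,\Gamma^{\wedge t}.
\]
By the Cartan and K\"unneth formulas and \eqref{eq:unstable},
\[
 \mathrm{Sq}^{tm}\bigl(y^{\otimes t}\bigr)=(y^2)^{\otimes t}\ne0
\]
in the reduced cohomology of $\Gamma^{\wedge t}$. Thus the space
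$S^k\setminus U$ has a class of degree $tm+k-t(n-2)$ on which
$\mathrm{Sq}^{tm}$ does not vanish. By \eqref{eq:unstable}, this degree
is at least $tm$, that is, $k\ge t(n-2)$.
\end{proof}

\section{A labeled triangulation of the symmetric square}\label{sec:square}

Fix an even integer $m\ge2$ and a set $H$ of size $m+1$. Let
\[
 S:=\Bigl\{x\in\R^{H\cup\{\infty\}}:\ \sum_ix_i=1,\ \min_ix_i=0\Bigr\}
\]
be the boundary of the simplex with vertex set $H\cup\{\infty\}$. This
is an $m$-sphere. Its subset
\[
 S_0:=\{x\in S:\ x_i=0\text{ for some }i\in H\}
\]
is the closed star of the vertex $\infty$, so it is contractible. Let
$\iota(x,y):=(y,x)$, and let $\SP^2(S):=(S\times S)/\iota$ be the
symmetric square. A contraction of $S_0$ induces a contraction of the
subspace $\SP^2(S_0)$.

Partition $S\times S$ according to the signs of all the numbers $x_i$,
$y_i$, and $x_i-y_i$. The closures of the parts form an
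$\iota$-invariant polytopal complex; we call them \emph{cells}. There
are six possible combinations of signs for each $i$, so there are at
most $6^{m+2}$ cells. Every cell lies in a product of two faces of $S$,
which is a convex subset of $S\times S$. Let $N$ be the barycentric
subdivision of this complex. Its simplices are the chains of cells.

\begin{lem}\label{lem:triangulation}
Two distinct faces of one cell are never in the same $\iota$-orbit. The
quotient $M:=N/\iota$ is a simplicial complex that triangulates
$\SP^2(S)$. Its vertex set $L$, the set of orbits of cells, satisfies
\[
 2m+3\le|L|\le6^{m+2}.
\]
\end{lem}

\begin{proof}
The involution $\iota$ reverses the sign of each $x_i-y_i$. Hence, for
every cell $c$, the set $c\cap\iota c$ lies in the diagonal. If $c'$ and
$\iota c'$ are both faces of $c$, then $c'\subset c\cap\iota c$, and so
$\iota c'=c'$. This proves the first assertion.

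The cells of a chain have different dimensions, so they lie in different
orbits. Suppose that two chains give the same set of orbits. After
applying $\iota$ to one of them if necessary, their largest cells
coincide. By the first assertion, the chains are then equal. Thus the
simplices of the quotient are determined by their vertices, and $M$ is a
simplicial complex. Finally, the diagonal contains
$2^{m+2}-2\ge2m+3$ cells, and each of them is an orbit.
\end{proof}

The following fact is classical; see \cite{Nak56}. We include a short
proof.

\begin{lem}\label{lem:class}
There is $\xi\in H^m(\SP^2(S))$ with $\xi^2\ne0$.
\end{lem}

\begin{proof}
We use integer coefficients. By the Dold--Thom theorem
\cite[Section~4.K]{Hat02}, the infinite symmetric product of $S$ is a
$K(\Z,m)$, and its fundamental class restricts to a generator $u$ of
$H^m(S;\Z)$. Let $\tilde\xi$ be the restriction of this class to
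$\SP^2(S)$, and let $q\colon S\times S\to\SP^2(S)$ be the quotient map.
Then $q^*\tilde\xi=u\times1+1\times u$. Since $m$ is even,
$q^*\tilde\xi^2=2\,u\times u$.

Again because $m$ is even, $\iota$ preserves the orientation of
$S\times S$. It also pairs off the $2m$-simplices of $N$. Hence
$q_*[S\times S]=2\zeta$ for an integral homology class $\zeta$. It
follows that $\langle\tilde\xi^2,\zeta\rangle=\pm1$, and we let $\xi$ be
the reduction of $\tilde\xi$ modulo $2$.
\end{proof}

We now introduce the labels. For each cell $c$, choose a pair
$\lambda(c)=(a,b)$ of vertices of $S$ such that $x_a>0$ and $y_b>0$ on
the relative interior of $c$. We make the choices so that
$\lambda(\iota c)=\iota\lambda(c)$; for a cell in the diagonal, this
means that we take $a=b$. We regard $\lambda(c)$ as a point of
$S\times S$. It lies in every product of two faces of $S$ that contains
$c$.

Let $E$ be the set of non-empty simplices of $M$, viewed as subsets of
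$L$. Given $e\in E$, lift it to a chain, let $c$ be the smallest cell of
this chain, and write $\lambda(c)=(a,b)$. Put
\[
 \Lambda(e):=\{a,b\}\cap H .
\]
This set has at most two elements and does not depend on the lift.
Define two simplicial complexes on $E$ by
\[
 \Gamma_L:=\Bigl\{I\subset E:\ \bigcap_{e\in I}e\ne\emptyset\Bigr\},
 \qquad
 \Gamma_H:=\Bigl\{I\subset E:\ \bigcup_{e\in I}\Lambda(e)\ne H\Bigr\}.
\]

\begin{lem}[Transfer lemma]\label{lem:transfer}
There is $y\in H^m(\Gamma_L\cup\Gamma_H)$ with $y^2\ne0$.
\end{lem}

\begin{proof}
We first construct a map $f\colon\Gamma_L\to\SP^2(S)$. Let $I$ be a
non-empty face of $\Gamma_L$. Choose a vertex
$\ell\in\bigcap_{e\in I}e$ and a cell $c$ in the orbit $\ell$. For
$e\in I$, the vertex of $e$ of least dimension is represented by a face
$c_e$ of $c$. By Lemma~\ref{lem:triangulation}, this face is unique. On
the simplex $I$, set
\[
 f\Bigl(\sum_{e\in I}t_e\,e\Bigr):=
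 \Bigl[\,\sum_{e\in I}t_e\,\lambda(c_e)\Bigr],
\]
where the brackets denote the $\iota$-orbit. The sum on the right lies
in $S\times S$, because all the points $\lambda(c_e)$ belong to a
product of two faces of $S$ that contains $c$.

This definition does not depend on the choices. Replacing $c$ by
$\iota c$ applies $\iota$ to the whole sum. If $\ell'$ is another common
vertex, then $\ell$ and $\ell'$ lie in a simplex of $M$, so they have
representatives one of which is a face of the other. By uniqueness,
these two representatives give the same cells $c_e$. In particular, the
definitions agree on common faces, and $f$ is continuous.

The barycentric subdivision $\sd M$ is a subcomplex of $\Gamma_L$. The
restriction of $f$ to $\sd M$ is induced by the $\iota$-equivariant map
$F\colon\sd N\to S\times S$ that is affine on simplices and sends the
barycenter of a chain with smallest cell $c$ to $\lambda(c)$. If $p$
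lies in a simplex of $N$ with largest cell $c^*$, then $p$ and $F(p)$
both lie in a product of two faces of $S$ that contains $c^*$. So the
straight-line homotopy joins $F$ to the identity, and it is equivariant.
Thus the restriction of $f$ to $\sd M$ is homotopic to the identity of
$\SP^2(S)$. With $\xi$ as in Lemma~\ref{lem:class}, it follows that the
class $y_L:=f^*\xi$ has a non-zero square.

If $I\in\Gamma_L\cap\Gamma_H$, then some $i\in H$ occurs in none of the
pairs $\lambda(c_e)$, $e\in I$. Hence $f$ maps $\Gamma_L\cap\Gamma_H$
into the contractible space $\SP^2(S_0)$, and $y_L$ vanishes on
$\Gamma_L\cap\Gamma_H$. By the Mayer--Vietoris sequence, some
$y\in H^m(\Gamma_L\cup\Gamma_H)$ restricts to $y_L$ on $\Gamma_L$ and to
$0$ on $\Gamma_H$. Its square restricts to $y_L^2\ne0$.
\end{proof}

\section{Proof of the theorem on extremal complexes}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
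Let $n\ge6^8$, and let $m$ be the largest even integer with
$6^{m+2}\le\sqrt n$. Then $m\ge2$, and $m\ge c\ln n$ for an absolute
constant $c>0$. Take $H$, $L$, $E$, and $\Lambda$ from
Section~\ref{sec:square}. Since $|L|\le\sqrt n$, we can form an
$n$-element set
\[
 V:=L\sqcup\bigsqcup_{i\in H}W_i ,
\]
where the blocks $W_i$ are non-empty and have at most
$\lceil n/(m+1)\rceil$ elements each. For $e\in E$, put
\[
 \tau_e:=(L\setminus e)\cup\bigcup_{i\in\Lambda(e)}W_i .
\]
Each $\tau_e$ is a proper subset of $V$, since $e\ne\emptyset$. It has
at least two elements, since $|e|\le2m+1$ and $|L|\ge2m+3$. Let $X$ and
$\Gamma$ be the complexes \eqref{eq:pair} of this family. Then
\[
 h(X)\le\max_{e\in E}|\tau_e|
 \le\sqrt n+2\Bigl\lceil\frac n{m+1}\Bigr\rceil\le\frac{Cn}{\ln n}
\]
for an absolute constant $C$.

Let $I\subset E$. The sets $\tau_e$, $e\in I$, leave a vertex of $L$
uncovered exactly when $I\in\Gamma_L$. They leave a vertex of some block
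uncovered exactly when $I\in\Gamma_H$. Therefore
$\Gamma=\Gamma_L\cup\Gamma_H$. Lemmas~\ref{lem:transfer}
and~\ref{lem:obstruction} now give $\rep(X^{*t})\ge t(n-2)$ for every
$t\ge1$. Finally, $X$ has a non-face other than $V$, so it is not the
boundary of a simplex. By Proposition~\ref{prp:wegner}, $\rep(X)=n-2$.
\end{proof}

\end{document}
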